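\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\ee}{{\rm e}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\qedbox}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Optimal convergence of knight diffeomorphisms in the theory of non-linear spacetime perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauge transformations of non-linear spacetime perturbations are computed by approximating a family of diffeomorphisms with a knight, i.e., an ordered composition of flows. The approximation theorem of Sonego and Bruni is asymptotic, and says nothing about a fixed value of the parameter. We prove that, for analytic families with any number of parameters, the knights converge to the family itself, and we find the optimal domain of convergence. If the displacement is majorised by a series $a(\lambda,s)$, convergence holds whenever $a(|\lambda|,s)<s$ for some $s$. This condition does not involve the dimension, and is the best possible one for every majorant. The same method gives the exact radius of convergence of the generators of any analytic family, and the best constant in the remainder for families of finite differentiability. As an application, we show that analytic perturbations which are gauge-related at every order are locally related by a convergent knight.
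\end{abstract}

\section{Introduction}

A perturbative description of spacetime consists of a family of tensor fields $T_\lambda$ on a manifold $\cal M$, with $T_0$ as background, and of a gauge, i.e., a family of diffeomorphisms $\varphi_\lambda$ that selects the points to be compared \cite{SW,BMMS}. The perturbations $\delta^kT^\varphi$ are the derivatives at $\lambda=0$ of $T^\varphi_\lambda:=\varphi_\lambda^*T_\lambda$. In a second gauge $\psi_\lambda$ one has
\begin{equation}
T^\psi_\lambda=\Phi_\lambda^*T^\varphi_\lambda\;,\qquad \Phi_\lambda:=\varphi_\lambda^{-1}\circ\psi_\lambda\;.
\label{gauge}
\end{equation}
In general $\Phi$ is not a flow. Sonego and Bruni \cite{SB} proved that, if it is of class $C^{n+1}$, there are flows $\phi^{(1)},\ldots,\phi^{(n)}$ such that the {\em knight}
\begin{equation}
\Psi^{(n)}_\lambda=\phi^{(n)}_{\lambda^n/n!}\circ\cdots\circ\phi^{(2)}_{\lambda^2/2}\circ\phi^{(1)}_\lambda
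\label{knight1}
\end{equation}
agrees with $\Phi_\lambda$ up to $O(\lambda^{n+1})$. This yields the transformation law of perturbations at all orders, and underlies the construction of higher order gauge-invariant variables \cite{Nak}.

The theorem concerns the limit $\lambda\to0$ at fixed rank $n$. In an application, however, $\lambda$ is fixed, and one would like to know whether raising the rank improves the approximation. The equality of $\Phi$ with a knight of infinite rank is stated in \cite{BMMS}, but the argument there compares Taylor coefficients and does not address convergence. The question is a real one. The $k$th generator contains $k-1$ spatial derivatives of $\Phi$, and the alternative representation by a single exponential, which is the one adopted for several parameters \cite{SBG} (see also \cite{BGS}), can diverge for every $\lambda\neq0$ even with analytic data \cite{BLM}.

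Related products have been studied in other contexts. Giorgilli \cite{Gio} represents near-identity maps formally by compositions of Lie series, and \cite{GLS} gives conditions on the generators under which such compositions converge. The work closest to ours is that of Kamran and Robart \cite{KR1,KR2}. They write analytic germs with a fixed point as convergent infinite products of exponentials; in \cite{KR2} each factor collects a dyadic block of orders, and a part of the radius is given up at each step. Recently, Le Borgne and Marbach \cite{LM} proved the local convergence of Sussmann's product for analytic vector fields. Thus, it is known that products of flows of these kinds converge in a sufficiently small neighbourhood, but these results do not identify an optimal domain.

The purpose of this article is to find that domain for knights. We start from an identity used in \cite{KR2}, whose coefficients are all positive. Instead of estimating its terms, we use it to compare an arbitrary family with a one-dimensional model, and then bound all the generators of the model at once by its inverse function. A converse argument shows that nothing is lost in this way. The use of an extremal series as a majorant has a precedent in the theory of products $\prod(1+g_nz^n)$ of scalar functions \cite{GK}.

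The paper is organised as follows. In section 2 we state the main result (Theorem \ref{main}) and its counterpart for finite differentiability (Theorem \ref{finite}). Section 3 develops the calculus of majorants for knights, and Theorem \ref{main} is proved in section 4. Section 5 contains the application to (\ref{gauge}) and some concluding remarks. Theorem \ref{finite} is proved in the Appendix.

Throughout, $\cal M$ has finite dimension $m$. An $N$-parameter family of diffeomorphisms is a map $(\lambda,p)\mapsto\Phi_\lambda(p)$, defined on a neighbourhood of $\{0\}\times{\cal M}$ in $\IR^N\times{\cal M}$, with $\Phi_0$ the identity. Flows may be local. Analyticity is always meant jointly in $\lambda$ and $p$. The symbol $\rho$ denotes a vector with $N$ positive components, and $|\lambda|\leq\rho$ is understood componentwise.

\section{Knights of infinite rank}

List the non-zero multi-indices with $N$ entries as $\alpha_1,\alpha_2,\ldots$, in any way such that the degrees $d_k:=|\alpha_k|$ do not decrease, and put $t_k:=\lambda^{\alpha_k}$. Given vector fields $\xi_k$ with flows $\phi^{(k)}$, we define the knight of rank $n$ by
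\begin{equation}
\Psi^{(n)}_\lambda:=\phi^{(n)}_{t_n/\alpha_n!}\circ\cdots\circ\phi^{(1)}_{t_1/\alpha_1!}\;.
\label{knight}
\end{equation}
For $N=1$ one has $\alpha_k=d_k=k$, and this is (\ref{knight1}). The {\em generators} of a smooth family $\Phi$ are the unique $\xi_k$ such that, for all $n$, the expansions of $\Phi_\lambda$ and $\Psi^{(n)}_\lambda$ have the same coefficients of $t_1,\ldots,t_n$ (see Proposition \ref{recursion}).

Choose a chart centred at a point $q$, and any norm on $\IR^m$. We write the Taylor series of $\Phi$ at $(0,q)$ as $x-A(\lambda,x)$. Consider formal series
\[
F=\sum_{\alpha,j}\lambda^\alpha F_{\alpha j}(x,\ldots,x)\;,\qquad f=\sum_{\alpha,j}f_{\alpha j}\,\lambda^\alpha s^j\;,
\]
where $F_{\alpha j}$ is a symmetric $j$-linear map with values in $\IR^m$, and $f_{\alpha j}\geq0$. We say that $f$ {\em majorises} $F$, and write $F\ll f$, if the operator norms satisfy $\|F_{\alpha j}\|\leq f_{\alpha j}$. The least majorant of $F$ is denoted by $|F|$. A majorant takes values in $[0,\infty]$ at non-negative arguments.

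Let $a(\lambda,s)$ be a majorant of $A$ with $a(0,s)=0$. We associate with it the number
\begin{equation}
r_a(\rho):=\sup_{\sigma\geq0}\,\bigl(\sigma-a(\rho,\sigma)\bigr)\;,
\label{ra}
\end{equation}
and the formal solution of Lagrange's equation $w=s+a(\lambda,w)$,
\begin{equation}
w(\lambda,s)=s+\sum_{k\geq1}t_k\,c_k(s)\;.
\label{lagrange}
\end{equation}
For $N=1$ we also put $R_a:=\sup\{\rho\,|\,r_a(\rho)>0\}$, with $R_a=0$ if the set is empty. Finally, the {\em model} of $a$ is the family on the real line with Taylor series $x-a(\lambda,x)$. If $a$ diverges, we take for it any smooth family with this series, which exists by Borel's theorem.

\begin{theorem}\label{main}
Let $\Phi$ be a smooth $N$-parameter family with $A\ll a$. There are series $\chi_k(s)$ with non-negative coefficients, determined by $a$ alone, with the following properties.

{\rm (i)} The Taylor series of the generators at $q$ satisfy $\xi_k/\alpha_k!\ll\chi_k\ll c_k$.

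{\rm (ii)} Let $r>0$ and $r+a(\rho,\sigma)\leq\sigma$, and suppose that $\Phi$ is given in the chart by its Taylor series for $|\lambda|\leq\rho$, $\|x\|\leq\sigma$. Then $\sum_k\rho^{\alpha_k}c_k(r)\leq\sigma-r$. For $|\lambda|\leq\rho$ and $\|z\|<r$, the branch $p=\Phi_\lambda^{-1}(z)$ that reduces to $z$ at $\lambda=0$ exists, all the knights are defined at $p$, and
\begin{equation}
\bigl\|\Psi^{(n)}_\lambda(p)-\Phi_\lambda(p)\bigr\|\leq\sum_{k>n}|t_k|\,c_k(r)\longrightarrow0\qquad(n\to\infty)\;.
\label{error}
\end{equation}
If $\cal M$ and $\Phi$ are analytic and $K\subset{\cal M}$ is compact, there is a $\rho$ such that $\Psi^{(n)}\to\Phi$ with all derivatives, uniformly for $|\lambda|\leq\rho$ and $p\in K$.

{\rm (iii)} These results are optimal for every $a$. The generators of the model have Taylor series $\xi_k=-\alpha_k!\,\chi_k$, and $\sum_k\rho^{\alpha_k}\chi_k(s)$ converges for $0\leq s<r_a(\rho)$ and diverges for every $s\geq0$ with $s>r_a(\rho)$. If $N=1$ and $a(\lambda,0)\not\equiv0$, the radius of convergence of $\sum_k\lambda^k\chi_k(0)$ is exactly $R_a$.
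\end{theorem}

Since a suitable $\sigma$ exists for every $r<r_a(\rho)$, part (ii) says that the infinite knight is an exact representation of $\Phi$ as soon as $a(\rho,\sigma)<\sigma$ for some $\sigma$. For $|\lambda|\leq\theta\rho$, with $\theta<1$, the error (\ref{error}) is at most $\sigma\theta^{d_{n+1}}$. We shall also see that, for an analytic model, no sequence $\Psi^{(n)}_\rho(p)$ can converge to a positive point beyond $r_a(\rho)$.

As an example, let $N=1$ and assume the Cauchy bounds $\|A_{kj}\|\leq MR^{-k}\ell^{-j}$. We can take $a=\mu/(1-s/\ell)$, with $\mu:=M\lambda/(R-\lambda)$. Then $r_a$ is positive iff $\mu<\ell/4$, in which case it equals $\ell-2\sqrt{\mu\ell}$. Hence the best radius for this class, in any dimension, is
\begin{equation}
R_a=\frac{R\,\ell}{\ell+4M}\;,
\end{equation}
and for $0\leq\lambda<R_a$ one has
\[
\sum_{k\geq1}\frac{\lambda^k}{k!}\,\|\xi_k(q)\|\leq\frac\ell2\Bigl(1-\sqrt{1-4\mu/\ell}\,\Bigr)\;.
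\]

Neither the restriction on $\lambda$ nor the analyticity in $x$ can be dropped. The maps $\zeta\mapsto(1-i\lambda)\zeta$ are diffeomorphisms of the complex plane for all real $\lambda$. Here $a=\lambda s$ and $R_a=1$, and indeed $\Psi^{(n)}_\lambda(\zeta)=\zeta\exp\bigl(-\sum_{k\leq n}(i\lambda)^k/k\bigr)$ has no limit for $|\lambda|>1$, $\zeta\neq0$. If instead $\Phi_\lambda(x)=x-\lambda f(x)$, with $f$ smooth and $f^{(j)}(0)=(j!)^2$, then $R_a=0$. By (iii), $\sum\lambda^k\xi_k(0)/k!$ diverges for all $\lambda\neq0$, although $\Phi$ is a polynomial in $\lambda$.

Without analyticity, the same series $\chi_k$ give the best constant in the approximation theorem of \cite{SB}.

\begin{theorem}\label{finite}
Let $\Phi$ be of class $C^\nu$, $\nu\geq2$, and let the polynomial $a$ majorise the Taylor polynomial of degree $\nu$ of $x-\Phi_\lambda(x)$ at $(0,q)$. Let $n$ be the last index with $d_n=\nu-1$. For $d_k\leq\nu$, the generator $\xi_k$ is of class $C^{\nu-d_k}$ and satisfies $\|\xi_k(q)\|\leq\alpha_k!\,\chi_k(0)$. Moreover,
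\begin{equation}
\Phi_\lambda(q)-\Psi^{(n)}_\lambda(q)=\sum_{d_k=\nu}\frac{t_k}{\alpha_k!}\,\xi_k(q)+o(\|\lambda\|^\nu)\;.
\label{leading}
\end{equation}
In particular, for $N=1$,
\[
\lim_{\lambda\to0}|\lambda|^{-\nu}\bigl\|\Phi_\lambda(q)-\Psi^{(\nu-1)}_\lambda(q)\bigr\|\leq\chi_\nu(0)\;,
\]
with equality for the model.
\end{theorem}

We postpone the proofs until the necessary properties of majorants have been established.

\section{Majorants of flows and knights}

All series in this section are formal. Those of the form $x+G$, with $G(0,x)=0$, form a group under composition in $x$. Since symmetrisation does not increase the norm of a multilinear map, $F\ll f$ and $G\ll g$ imply
\begin{equation}
F+G\ll f+g\;,\qquad DF\cdot G\ll f'g\;,\qquad F(\lambda,x+G)\ll f(\lambda,s+g)\;.
\label{rules}
\end{equation}
Here $D$ and the prime denote derivatives in $x$ and $s$, and the last rule requires $g(0,s)=0$. For series with non-negative coefficients, evaluation at non-negative arguments commutes with sums, products and substitutions.

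Let $I_n$ be the set of series that contain only monomials $t_k$ with $k>n$. Since the degrees $d_k$ do not decrease, $I_n$ is stable under multiplication by the components of $\lambda$, and hence under the substitutions $x\to x+G$.

We remove the monomials of $A$ one at a time. Put $A_0:=A$ and, for $k\geq1$, let $X_k(x)$ be the coefficient of $t_k$ in $A_{k-1}$. Let $L_kF:=DF\cdot X_k$, and define
\begin{equation}
E_k:=\ee^{t_kL_k}x\;,\qquad x-A_k:=(x-A_{k-1})\circ E_k\;.
\label{peel}
\end{equation}
Thus, $E_k$ is the flow of $X_k$ at time $t_k$.

\begin{proposition}\label{recursion}
One has $A_k\in I_k$ and
\begin{equation}
A_k=\sum_{j\geq2}\frac{j-1}{j!}\,t_k^j\,L_k^jx+\ee^{t_kL_k}\bigl(A_{k-1}-t_kX_k\bigr)\;.
\label{key}
\end{equation}
The generators of $\Phi$ exist, are unique, and are given by $\xi_k=-\alpha_k!\,X_k$. Moreover, $\Phi=(x-A_n)\circ\Psi^{(n)}$.
\end{proposition}

\noindent{\em Proof.} We have $F\circ E_k=\ee^{t_kL_k}F$ for any $F$, and $X_k=L_kx$. Hence
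\[
(x-t_kX_k)\circ E_k=(1-t_kL_k)\,\ee^{t_kL_k}x=x-\sum_{j\geq2}\frac{j-1}{j!}\,t_k^j\,L_k^jx\;,
\]
which is the identity used in \cite[section 3]{KR2}. Equation (\ref{key}) follows. If $A_{k-1}\in I_{k-1}$, both of its terms lie in $I_k$, so $A_k\in I_k$ by induction.

With $\xi_k=-\alpha_k!X_k$, the $k$th factor of (\ref{knight}) is $E_k^{-1}$. Then (\ref{peel}) gives $\Phi=(x-A_n)\circ\Psi^{(n)}$, so $\Phi\equiv\Psi^{(n)}$ modulo $I_n$. For any knight one has $\Psi^{(n)}\equiv\Psi^{(n-1)}+t_n\xi_n/\alpha_n!$ modulo $I_n$, so this congruence determines $\xi_n$ inductively.

Each $X_k$ is a polynomial in the derivatives of the coefficients of $A$. The construction therefore applies to the smooth coefficients as well as to their Taylor series. Congruence modulo $I_n$ is preserved by changes of chart, so uniqueness shows that the $\xi_k$ are vector fields on $\cal M$.\qedbox

Let us now apply the same recursion to the scalar series $s-a$, and call $a_k$, $\chi_k$, $e_k$ the analogues of $A_k$, $X_k$, $E_k$. This defines the $\chi_k$ of Theorem \ref{main}. Let $W_k$ and $w_k$ be the inverses of $x-A_k$ and $s-a_k$. Then $w_0=w$ and, by (\ref{peel}),
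\begin{equation}
W_{k-1}=E_k\circ W_k\;,\qquad w_{k-1}=e_k\circ w_k\;.
\label{chain}
\end{equation}

\begin{proposition}\label{compare}
The series $a_k$, $\chi_k$, $e_k-s$, $w_k-s$ have non-negative coefficients, and majorise $A_k$, $X_k$, $E_k-x$, $W_k-x$, respectively. For all $n\geq0$,
\begin{equation}
\sum_{k>n}t_k\,\chi_k\ll w_n-s\ll\sum_{k>n}t_k\,c_k\;.
\label{sandwich}
\end{equation}
If $r\geq0$ and $r+a(\rho,\sigma)\leq\sigma$, then $w(\rho,r)\leq\sigma$.
\end{proposition}

\noindent{\em Proof.} Suppose that $A_{k-1}\ll a_{k-1}$. Then $X_k\ll\chi_k$. Also $A_{k-1}-t_kX_k\ll a_{k-1}-t_k\chi_k$, because the subtraction just deletes the same monomial from both series. All the numerical coefficients in (\ref{key}) are positive, so (\ref{rules}) gives $A_k\ll a_k$ and $E_k-x\ll e_k-s$.

The inverse $W_k$ is the limit of the iteration $W\mapsto x+A_k(\lambda,W)$ started at $x$, in which each coefficient becomes constant after finitely many steps. The same holds for $w_k$. Therefore $W_k-x\ll w_k-s$, and $w_k-s\in I_k$.

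Since $e_k\gg s+t_k\chi_k$ and $w_k\gg s$, equation (\ref{chain}) implies
\[
w_{k-1}\gg w_k+t_k\,\chi_k(w_k)\gg w_k+t_k\,\chi_k(s)\;.
\]
Summing over $k>n$ gives the first relation in (\ref{sandwich}). Summing over $k\leq n$ gives $w_n\ll w$, which yields the second one because $w_n-s\in I_n$.

Finally, the iterates of $v\mapsto s+a(\lambda,v)$, started at $s$, increase to $w$ coefficient by coefficient. At $(\rho,r)$ they are all bounded by $\sigma$, by induction. Hence $w(\rho,r)\leq\sigma$.\qedbox

The next result shows that, conversely, the generators control the function $\sigma-a(\rho,\sigma)$.

\begin{proposition}\label{converse}
Suppose that $\sum_k\rho^{\alpha_k}\chi_k(s_0)<\infty$ for some $s_0\geq0$. Then $r_a(\rho)\geq s_0$. If moreover $a(\lambda,0)\not\equiv0$, then $r_a(\theta\rho)>0$ for all $0<\theta<1$.
\end{proposition}

\noindent{\em Proof.} By (\ref{key}), $a_k\gg a_{k-1}-t_k\chi_k$. Thus the coefficient of $t_l$ can only increase in passing from $a_n$ to $a_{l-1}$, where it equals $\chi_l$. It follows that
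\begin{equation}
a_n\ll\sum_{l>n}t_l\,\chi_l\;,
\label{an}
\end{equation}
so $\varepsilon_n:=a_n(\rho,s_0)$ is finite and tends to zero.

Let $k\geq1$, $u\geq0$ and $a_k(\rho,u)<\infty$. We claim that $v:=e_k(\rho,u)$ and $a_{k-1}(\rho,v)$ are finite, and that
\begin{equation}
v-a_{k-1}(\rho,v)=u-a_k(\rho,u)\;,\qquad v\geq u+\rho^{\alpha_k}\chi_k(u)\;.
\label{step}
\end{equation}
First, $\chi_k(u)$ is finite. This is clear if $u=0$ or if $\chi_k$ is constant. Otherwise $\chi_k'(u)>0$, and it follows from $a_k\gg t_k^2\chi_k\chi_k'/2$, which is the term $j=2$ of (\ref{key}). Next, $1/j!\leq(j-1)/j!$ for $j\geq2$, so $e_k\ll s+t_k\chi_k+a_k$, and $v$ is finite. Now (\ref{peel}) can be written as $s+a_{k-1}\circ e_k=e_k+a_k$, an identity between series with non-negative coefficients. Evaluating it at $(\rho,u)$ gives the finiteness of $a_{k-1}(\rho,v)$ and the equality in (\ref{step}). The inequality follows from $e_k\gg s+t_k\chi_k$.

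Applying (\ref{step}) for $k=n,n-1,\ldots,1$, starting from $u=s_0$, we find a number $\sigma_n$ such that
\[
\sigma_n-a(\rho,\sigma_n)=s_0-\varepsilon_n\;,\qquad \sigma_n\geq\sum_{k\leq n}\rho^{\alpha_k}\chi_k(0)\;.
\]
Letting $n\to\infty$ gives $r_a(\rho)\geq s_0$. If $a(\lambda,0)\not\equiv0$, then some $\chi_k(0)$ is positive, by (\ref{an}) with $n=0$. Hence $\sigma_n$ is eventually bounded away from zero. Since $a(0,s)=0$, we have, for large $n$,
\[
a(\theta\rho,\sigma_n)\leq\theta\,a(\rho,\sigma_n)\leq\theta(\sigma_n+\varepsilon_n)<\sigma_n\;,
\]
which proves the last assertion.\qedbox

For a particular family, cancellations may make the domain of convergence larger than the one guaranteed by a majorant of $A$. They are all detected by applying the same test to the remainders $A_n$.

\begin{theorem}\label{exact}
Let $\xi_1,\xi_2,\ldots$ be arbitrary germs of analytic vector fields at $q$, and let $\Phi=x-A$ be the formal limit of their knights. The following conditions are equivalent:

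{\rm (a)} $\sum_k\rho^{\alpha_k}|\xi_k|(s)/\alpha_k!<\infty$ for some $s>0$;

{\rm (b)} $r_{|A_n|}(\rho)>0$ for some $n$;

{\rm (c)} $r_{|A_n|}(\rho)>0$ for all large $n$.

\noindent They hold for some $\rho$ iff $\Phi$ is analytic. For $N=1$, the supremum of the $\rho$ that satisfy {\rm (a)} is $\lim_{n\to\infty}R_{|A_n|}$.
\end{theorem}

\noindent{\em Proof.} Clearly (c) implies (b). Assume (b), and apply Proposition \ref{compare} to $x-A_n$. The first $n$ generators of this family vanish and the others are the $\xi_k$, so $\sum_{k>n}\rho^{\alpha_k}|X_k|(r)<\infty$ for some $r>0$. The remaining $n$ terms are finite for small $r$, and (a) follows.

Assume (a) with $s=s_0$, and take $n$ so large that $\varepsilon:=\sum_{k>n}\rho^{\alpha_k}|X_k|(s_0)<s_0/2$. If $f(s)$ has non-negative coefficients, $\tau,u\geq0$ and $u+\tau f(s_0)\leq s_0$, then the Lie series $\ee^{\tau f\partial_s}s$, evaluated at $u$, is at most $u+\tau f(s_0)$. Indeed, its Picard iterates increase to it and obey this bound by induction. Now $x-A_n$ is the formal limit of $E_l^{-1}\circ\cdots\circ E_{n+1}^{-1}$ as $l\to\infty$, and $E_k^{-1}-x\ll\ee^{t_k|X_k|\partial_s}s-s$. Applying the bound to one factor after the other, starting from $s_0/2$, we get $|A_n|(\rho,s_0/2)\leq\varepsilon<s_0/2$. This is (c).

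If (b) holds, $A_n$ converges near the origin, and so does $\Phi=(x-A_n)\circ\Psi^{(n)}$. If $\Phi$ is analytic, then $|A|$ converges near the origin and vanishes at $\lambda=0$. We can choose $\sigma>0$ and then $\rho$ so small that $|A|(\rho,\sigma)\leq\sigma/2$, which is (b) with $n=0$. The last statement follows from the equivalence.\qedbox

\section{Proof of Theorem 1}

Part (i) follows from Propositions \ref{recursion} and \ref{compare}; the relation $\chi_k\ll c_k$ is the coefficient of $t_k$ in (\ref{sandwich}) with $n=0$.

Let us prove (ii). Proposition \ref{compare} gives $\sum\rho^{\alpha_k}c_k(r)=w(\rho,r)-r\leq\sigma-r$. It remains to show that the formal identities of section 3 hold for the actual flows. Since $a(\rho,\sigma)$ is finite and $\rho$ has positive components, each coefficient of $a$ converges for $s\leq\sigma$. Consequently $\chi_k(s)$ is finite for $s<\sigma$, and $X_k$ is given by its Taylor series for $\|x\|<\sigma$.

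Fix $|\lambda|\leq\rho$ and $\|z\|<r$. For every $k$,
\[
w_k(\rho,\|z\|)\leq w(\rho,\|z\|)<w(\rho,r)\leq\sigma\;.
\]
Therefore the series $z_k:=W_k(\lambda,z)$ converge absolutely, and $\|z_k\|<\sigma$. Put $p:=z_0$. In the identity $(x-A)\circ W_0=x$, the substitution is majorised by the finite quantity $\sigma+a(\rho,\sigma)$. It thus holds for the sums, and $\Phi_\lambda(p)=z$.

For $0\leq\tau\leq1$, let $\gamma(\tau)$ be the series $\ee^{\tau t_kL_k}x$ evaluated at $z_k$. By (\ref{chain}), it is majorised by
\[
e_k\bigl(\rho,w_k(\rho,\|z\|)\bigr)=w_{k-1}(\rho,\|z\|)<\sigma\;.
\]
Hence it converges absolutely, and stays in the ball where $X_k$ is given by its series. The formal relations $\dot\gamma=t_kX_k(\gamma)$, $\gamma(0)=z_k$ and $\gamma(1)=z_{k-1}$ are then true ones. Following this curve backwards, we find $z_k=\phi^{(k)}_{t_k/\alpha_k!}(z_{k-1})$. So all the knights are defined at $p$, and
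\begin{equation}
\Psi^{(n)}_\lambda(p)-\Phi_\lambda(p)=W_n(\lambda,z)-z\;.
\label{diff}
\end{equation}
The bound (\ref{error}) now follows from $W_n-x\ll w_n-s$ and (\ref{sandwich}).

The same majorant shows that $W_n-x$ tends to zero with all derivatives, uniformly on compact subsets of the interior of the region $|\lambda|\leq\rho$, $\|z\|\leq r$. If $\Phi$ is analytic, the hypotheses of (ii) hold near any point $q$ with $a=|A|$, by the choice of $\sigma$ and $\rho$ made at the end of section 3. The pairs $(\lambda,W_0(\lambda,z))$ fill a neighbourhood of $(0,q)$, on which $\Psi^{(n)}=W_n\circ\Phi$ by (\ref{diff}). Thus $\Psi^{(n)}\to\Phi$ with all derivatives near $(0,q)$. The generators do not depend on the chart, so a finite covering of $K$ completes the proof of (ii).

For (iii), the model has $A=a$, so that $X_k=\chi_k$. Convergence for $s<r_a(\rho)$ follows from Proposition \ref{compare}, and divergence for $s>r_a(\rho)$ from Proposition \ref{converse}. For $N=1$, the former proposition shows that the radius of $\sum\lambda^k\chi_k(0)$ is at least $R_a$, and the latter that it is at most $R_a$.\qedbox

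The divergence in (iii) is a divergence of the knights themselves. Let the model be analytic, and consider it on an interval $(-\ell,\ell)$ where the coefficients of $a$ converge. Suppose that $p_n:=\Psi^{(n)}_\rho(p)$ tends to some $z\in(0,\ell)$. For large $n$, the $n$th move takes place on the positive axis, where the velocity $-\chi_n$ is non-positive and non-increasing. Hence $p_{n-1}\geq p_n\geq z$ and $p_{n-1}-p_n\geq\rho^{\alpha_n}\chi_n(z)$. The series in (iii) then converges at $z$, and $z\leq r_a(\rho)$.

Moreover, the model can be realised in any dimension and for any norm. Choose a vector $v$ and a covector $\omega$ with $\|v\|=\|\omega\|=\omega(v)=1$, and put $A=a(\lambda,\omega(x))\,v$. The recursion preserves this form, and gives $X_k=\chi_k(\omega(x))\,v$.

\section{Gauge transformation and conclusions}

Let us return to (\ref{gauge}), with $N$ parameters, and write $\delta^\beta T$ for the derivative $\partial_\lambda^\beta T_\lambda$ at $\lambda=0$. Expanding the flows in (\ref{knight}) one obtains
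\begin{equation}
\delta^\beta T^\psi=\sum\frac{\beta!}{\gamma!}\,\Bigl(\prod_k\frac{1}{j_k!\,(\alpha_k!)^{j_k}}\Bigr)\,\pounds_{\xi_1}^{j_1}\pounds_{\xi_2}^{j_2}\cdots\,\delta^\gamma T^\varphi\;,
\label{gtransf}
\end{equation}
where the sum is over all $\gamma$ and $j_k\geq0$ with $\gamma+\sum_kj_k\alpha_k=\beta$. For $N=1$ this is the formula of \cite{SB}. If $\Phi$ is analytic, Theorem \ref{main} gives its exact counterpart,
\begin{equation}
T^\psi_\lambda=\lim_{n\to\infty}\phi^{(1)*}_{t_1/\alpha_1!}\cdots\phi^{(n)*}_{t_n/\alpha_n!}\,T^\varphi_\lambda\;.
\label{exactgauge}
\end{equation}
The limit is uniform on compact sets for small $\lambda$. Since the Jacobians converge as well, it suffices that $T^\varphi_\lambda$ be continuous.

There is no analogue of (\ref{exactgauge}) for a single exponential, as one sees by an example of the kind given in \cite{BLM}. The family $(x^1,x^2)\mapsto(x^1+\lambda,\,x^2+\lambda f(x^1))$ is formally the time-one flow of $\lambda\partial_1+h\,\partial_2$, with $h=\sum_kB_k\lambda^{k+1}f^{(k)}/k!$, where the $B_k$ are the Bernoulli numbers. For $f=1/(1-x^1)$ this series diverges at the origin for all $\lambda\neq0$. Yet, in the maximum norm, $a=\lambda/(1-s)$, and Theorem \ref{main} applies for $|\lambda|<1/4$.

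In practice $\Phi$ is often not given, and one solves (\ref{gtransf}) for the generators, order by order. The resulting knight may diverge: if the family is constantly equal to Minkowski spacetime, one can take $\xi_k=(k!)^2\partial_0$. The following theorem shows that locally this can always be avoided. Its proof combines Theorem \ref{main} with Artin's approximation theorem, which is used in a similar way in CR geometry \cite{BRZ}.

\begin{theorem}\label{artin}
Let $\{T_\lambda\}$ and $\{T'_\lambda\}$ be finite sets of tensor fields, analytic near $(0,q)$, which include metrics $g_\lambda$ and $g'_\lambda$ of any signature. Suppose that there are smooth vector fields $\xi_k$ near $q$ such that (\ref{gtransf}) holds for all $\beta$, with $T$ and $T'$ in place of $T^\varphi$ and $T^\psi$. Then, for every $n$, there are analytic vector fields $\tilde\xi_k$ whose knights converge near $(0,q)$ to an analytic family $\tilde\Phi$ with $\tilde\Phi_\lambda^*T_\lambda=T'_\lambda$. For $k\leq n$, $\tilde\xi_k$ and $\xi_k$ have the same Taylor series at $q$.
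\end{theorem}

\noindent{\em Proof.} The Taylor series of the $\xi_k$ define a formal infinite knight $\hat\Phi(\lambda,x)$, and the hypothesis says that $\hat\Phi^*T_\lambda=T'_\lambda$ as formal series. Put $\hat b(\lambda):=\hat\Phi(\lambda,0)$ and $\hat J(\lambda):=D\hat\Phi(\lambda,0)$. Let $\exp_{\lambda,b}$ be the exponential map of $g_\lambda$ at the point $b$, and $\exp'_\lambda$ that of $g'_\lambda$ at the origin. For a matrix $J$, define
\[
F(\lambda,b,J;x):=\exp_{\lambda,b}\bigl(J\,(\exp'_\lambda)^{-1}(x)\bigr)\;.
\]
This map is analytic near $(0,0,{\bf 1};0)$, and $F(0,0,{\bf 1};x)=x$ because $g_0=g'_0$.

The transformation law of the Christoffel symbols follows from $\hat\Phi^*g_\lambda=g'_\lambda$ by differentiation and algebra alone, so it holds for formal series. Hence $\tau\mapsto\hat\Phi(\lambda,\exp'_\lambda(\tau v))$ is a formal solution of the geodesic equation of $g_\lambda$, with initial data $(\hat b,\hat Jv)$. Such a solution is determined recursively by its initial data, so it equals $\exp_{\lambda,\hat b}(\tau\hat Jv)$. Therefore $\hat\Phi=F(\lambda,\hat b,\hat J;x)$.

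Let $H_i(\lambda,b,J)$ be the Taylor coefficients in $x$ of all the components of $F^*T_\lambda-T'_\lambda$. They are convergent series at $(0,0,{\bf 1})$, and vanish when $(b,J)=(\hat b,\hat J)$. The ring of convergent series is Noetherian, so the ideal of the $H_i$ is generated by finitely many of them. Artin's theorem \cite{Artin} states that a formal solution $u(\lambda)$, with $u(0)=0$, of a finite system of convergent equations $H(\lambda,u)=0$ agrees to any prescribed order with a convergent solution. Applied to $u=(b,J-{\bf 1})$, it gives a convergent pair $(\tilde b,\tilde J)$ that annihilates all the $H_i$ and agrees with $(\hat b,\hat J)$ through degree $d_n$.

The family $\tilde\Phi:=F(\lambda,\tilde b,\tilde J;x)$ is analytic, satisfies $\tilde\Phi_\lambda^*T_\lambda=T'_\lambda$, and is congruent to $\hat\Phi$ modulo $I_n$. By Proposition \ref{recursion} its first $n$ generators have the required Taylor series, and by Theorem \ref{main} its knights converge.\qedbox

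To summarise, knights are not only an asymptotic device. Analytic families correspond exactly to sequences of generators with geometric bounds, and the optimal domain of convergence is read off from a scalar equation. The criterion depends on the chart and on the norm, whereas the generators do not, so both can be chosen to enlarge the domain.

The results are not confined to spacetime theories. For a linear family $\Phi_\lambda(x)=x+\sum\lambda^kU_kx$, the criterion is $\sum\|U_k\|\rho^k<1$. For the inverse of the evolution matrix of $\dot x=\lambda H(t)x$, Dyson's series then shows that Wilcox's product expansion converges when $|\lambda|\int\|H\|\,{\rm d}t<\log2\simeq0.693$, to be compared with the value $0.658$ found numerically in \cite{ACC}. We have not considered global versions of Theorem \ref{artin}, which would require control of the monodromy of local isometries.

\appendix
\section*{Appendix: Proof of Theorem 2}

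Assign to $\lambda^\alpha F_{\alpha j}$ the total degree $|\alpha|+j$. In $DF\cdot(t_kX_k)$, terms of total degrees $i,i'\geq1$ produce one of degree $i+i'-1\geq\max(i,i')$. By (\ref{key}), the terms of $A_k$ up to a given total degree therefore depend only on the terms of $A$ up to that degree. It follows that the derivative of order $j$ of $X_k$ at a point is a universal polynomial in the derivatives of $\Phi$ of total order at most $d_k+j$, taken at that point and at $\lambda=0$.

For $\Phi$ of class $C^\nu$ and $d_k\leq\nu$, these polynomials define $X_k$, and show that it is of class $C^{\nu-d_k}$. In particular, $X_k$ has a flow if $k\leq n$. Let $\tilde\Phi$ be the Taylor polynomial of degree $\nu$ of $\Phi$ at $(0,q)$, and use a tilde for the objects associated with it. Then $X_k$ and $\tilde X_k$ have the same derivatives at the origin through order $\nu-d_k$, so
\[
X_k(x)-\tilde X_k(x)=o(\|x\|^{\nu-d_k})\;.
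\]
The bound on $\xi_k(q)$ is thus Theorem \ref{main}(i) for $\tilde\Phi$.

Put $\eta:=\|\lambda\|+\|x\|$ and let $k\leq n$. During the time $|t_k|=O(\eta^{d_k})$, the integral curves of $-X_k$ and $-\tilde X_k$ through $x$ stay at a distance $O(\eta)$ from the origin. Since $\tilde X_k$ is Lipschitzian there, Gronwall's inequality shows that their endpoints differ by $|t_k|\,o(\eta^{\nu-d_k})=o(\eta^\nu)$. The flows of the $\tilde X_k$ are uniformly Lipschitzian for small times. Composing $n$ of them, we find
\[
\Psi^{(n)}_\lambda(q)-\tilde\Psi^{(n)}_\lambda(q)=o(\|\lambda\|^\nu)\;.
\]
By Taylor's theorem, also $\Phi_\lambda(q)-\tilde\Phi_\lambda(q)=o(\|\lambda\|^\nu)$. It is therefore enough to prove (\ref{leading}) for $\tilde\Phi$.

By Proposition \ref{recursion}, $\tilde\Phi-\tilde\Psi^{(n)}=-\tilde A_n\circ\tilde\Psi^{(n)}$, and $\tilde A_n$ begins with degree $\nu$ in $\lambda$. By (\ref{key}), removing one monomial of degree $\nu$ leaves the others of that degree unchanged. Hence, for $d_k=\nu$, the coefficient of $t_k$ in $\tilde A_n$ is $\tilde X_k$. Evaluating at the origin gives (\ref{leading}). For the model one has $X_k(0)=\chi_k(0)$, so the bound is attained.\qedbox

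\end{document}
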